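\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{Complete threshold expansions and monodromy of the resolvent
for discrete Laplacians in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the resolvent kernel of the discrete Laplacian on $\Z^d$ for arbitrary $d$.
Near a threshold it is the sum of a branching part, computed by Ito and Jensen,
and an analytic part. We determine all Taylor coefficients of the analytic part,
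at every threshold and every lattice point, and we express the whole kernel by
finitely many Lauricella functions of type $B$.
We also find the branching parts on all sheets of the Riemann surface.
The monodromy group is Zariski dense in an orthogonal or symplectic group.
For $d\ge4$ this excludes formulas in terms of Gauss hypergeometric functions
or complete elliptic integrals.
\end{abstract}

\section{Introduction}

Let $H_0$ be the discrete Laplacian on $\ell^2(\Z^d)$,
\[
(H_0u)[n]=\sum_{j=1}^d\bigl(2u[n]-u[n+e_j]-u[n-e_j]\bigr).
\]
Its spectrum is $[0,4d]$, and its resolvent is the convolution with
\begin{equation}\label{kernel}
k(z,n)=(2\pi)^{-d}\int_{\mathbb T^d}\frac{\e^{\ii n\theta}}{\Theta(\theta)-z}\dd\theta,
\qquad
\Theta(\theta)=\sum_{j=1}^d(2-2\cos\theta_j).
\end{equation}
The \emph{thresholds} are the critical values $4q$, $q=0,\dots,d$, of $\Theta$.
Ito and Jensen \cite{IJ1} proved that
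\begin{equation}\label{IJ}
k(4q+w,n)=B_q(4q+w,n)+\chi_q(w,n),
\end{equation}
where $B_q$ is an explicit function with a square-root or logarithmic branching.
About $\chi_q$ their theorem says only that it is analytic for $|w|<4$.
For $d\ge3$, however, $B_q$ tends to zero at the threshold, so that already the
limit of the kernel is a part of $\chi_q$.

Our aim is to complete \eqref{IJ} in every dimension. We compute all Taylor
coefficients of $\chi_q$ and, for $d\ge2$, its exact radius of convergence.
We show that the Lauricella functions which describe the branching parts
suffice to express $k$ itself. We then extend \eqref{IJ} to all analytic
continuations of $k$: on each sheet the branching part at $4q$ is an explicit
odd multiple of $B_q$. From this we obtain the differential Galois group of the kernel.

We do not localize in Fourier space. Instead we observe that the contribution of
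each critical point of $\Theta$ to the branching part has a product of $d$
Macdonald functions as its Laplace transform. Linear relations between Bessel
functions then become global relations between different thresholds.

Let us compare this with earlier work.
In \cite{IJ2} Ito and Jensen computed the analytic part for $d=1,2$.
For general $d$ they expressed $k$ by the Lauricella series of type $C$ in
$|z-2d|>2d$, and noted that they knew neither a way to re-expand it at the
thresholds nor a reduction to one variable for $d\ge3$.
Chen, Huang and Yao \cite{CHY} recently expanded perturbed resolvents at all
thresholds for $d=3$. For the free resolvent they compute coefficients of
half-integer powers, and they point to the lack of explicit kernels for the
constant terms as a difficulty.
In the literature on lattice Green functions, surveyed in \cite{G}, Joyce
evaluated $k$ for $d=3$ by complete elliptic integrals \cite{J1}, and expanded
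$k(z,0)$ at the end points of the spectrum for general $d$ \cite{J2}.
See also \cite{M,Z} for series, differential equations and recurrences.
Orthogonal and symplectic Galois groups have been found for particular lattices,
see \cite{BHMW}. We know of no earlier formula for the analytic part at embedded
thresholds in arbitrary dimension, nor of a determination of the monodromy for all $d$ and $n$.

Several of our tools are borrowed. Loh \cite{L} split the Bessel integral for $k$
into $2^d$ products of Hankel functions for numerical purposes.
Formula \eqref{cauchy} below is a form of the decomposition into Lefschetz thimbles,
and \eqref{PL} has the Picard--Lefschetz shape, cf.\ \cite{P}.
That the Laplace transform turns Stokes multipliers into connection coefficients
is a principle of Balser, Jurkat and Lutz \cite{BJL}.
The group-theoretic arguments in Section~\ref{sec:galois} are modelled on
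\cite[\S4.4]{D} and \cite{S}. The proofs themselves use only standard facts on special
functions \cite{NIST}, Lie algebras and differential Galois theory \cite{PS}.
In particular, \eqref{IJ} is not assumed.

\section{Setting and results}

\subsection{Lauricella functions and branching parts}

We write $\C_\pm=\{\pm\operatorname{Im}z>0\}$, $\Delta(\rho)=\{|w|<\rho\}$,
$\Z_+=\{0,1,\dots\}$ and $|n|=|n_1|+\dots+|n_d|$.
Powers and logarithms are principal unless an argument is specified.
Since $k(\bar z,n)=\overline{k(z,n)}$, it is enough to consider $z\in\C_+$.

For $a,b\in\C^p$, $c>0$ and $\max_j|x_j|<1$ the Lauricella function of type $B$ is
\[
F_B^{(p)}(a;b;c;x)=\sum_{\alpha\in\Z_+^p}
\frac{(a)_\alpha(b)_\alpha}{(c)_{|\alpha|}}\frac{x^\alpha}{\alpha!},
\qquad (a)_\alpha=\prod_{j=1}^p(a_j)_{\alpha_j},
\]
where $(\cdot)_m$ is the Pochhammer symbol. Let $F$ be the Gauss function, and let
$\Sigma=\{s\in[0,1]^p;\ \sum s_j=1\}$ carry the measure
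$\mathrm ds=\mathrm ds_1\cdots\mathrm ds_{p-1}$.
If $c=c_1+\dots+c_p$ with $c_j>0$, termwise integration gives
\begin{equation}\label{dirichlet}
\frac{F_B^{(p)}(a;b;c;x)}{\Gamma(c)}
=\int_\Sigma\prod_{j=1}^p\frac{s_j^{c_j-1}}{\Gamma(c_j)}F(a_j,b_j;c_j;s_jx_j)\dd s.
\end{equation}
This continues $F_B^{(p)}$ analytically to $(\C\setminus[1,\infty))^p$,
and only this branch will be used. The map $x_j=4\zeta_j/(1+\zeta_j)^2$ sends the
unit polydisc biholomorphically onto this domain. Taylor expansion in $\zeta$ therefore gives,
on the whole domain, the geometrically convergent series
\begin{equation}\label{series}
F_B^{(p)}(a;b;c;x)=\sum_{\beta\in\Z_+^p}(-\zeta)^\beta\sum_{\alpha\le\beta}
\frac{(-4)^{|\alpha|}(a)_\alpha(b)_\alpha(2\alpha)_{\beta-\alpha}}
{(c)_{|\alpha|}\,\alpha!\,(\beta-\alpha)!},
\quad
\zeta_j=\frac{1-\sqrt{1-x_j}}{1+\sqrt{1-x_j}}.
\end{equation}

The critical points of $\Theta$ are $\pi\epsilon$, $\epsilon\in\{0,1\}^d$, and
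$\Theta(\pi\epsilon)=4|\epsilon|$. With $\epsilon n=\sum\epsilon_jn_j$ put
\[
\sigma_\epsilon=\bigl((-1)^{\epsilon_1},\dots,(-1)^{\epsilon_d}\bigr),
\qquad
\gamma_\epsilon(n)=\frac{\ii^{|\epsilon|}(-1)^{\epsilon n}}{2^d\pi^{d/2}},
\]
and define
\begin{align}
V^\epsilon(4|\epsilon|+w,n)&=\frac{\gamma_\epsilon(n)}{\Gamma(d/2)}\,w^{d/2-1}
F_B^{(d)}\Bigl(\tfrac12-n;\tfrac12+n;\tfrac d2;\tfrac w4\sigma_\epsilon\Bigr),
\label{V}\\
V_q(z,n)&=\sum_{|\epsilon|=q}V^\epsilon(z,n).\notag
\end{align}
Here $\frac12\pm n$ has the components $\frac12\pm n_j$.
The function $V_q$ is analytic in $\C_+\cup\C_-\cup(4q,4q+4)$, and for $|w|<4$ we have
$V_q(4q+w,n)=\sum_{l\ge0}a_{q,l}(n)w^{l+d/2-1}$ with
\[
a_{q,l}(n)=\frac1{4^l\,\Gamma(l+d/2)}\sum_{|\epsilon|=q}\gamma_\epsilon(n)
\sum_{|\alpha|=l}(-1)^{\epsilon\alpha}\frac{(\frac12-n)_\alpha(\frac12+n)_\alpha}{\alpha!}.
\]
The branching part found in \cite{IJ1} is
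\[
B_q(z,n)=\varphi(z-4q)V_q(z,n),\qquad
\varphi(w)=\begin{cases}\ii\pi&\text{for odd }d,\\ -\log w&\text{for even }d.\end{cases}
\]

\subsection{The physical sheet}

For $\omega\in\C_-$ set $\ell_\nu(\omega)=\omega^\nu/\nu$ if $\nu\ne0$, and
$\ell_0(\omega)=\log(-\omega)$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$, $q\in\{0,\dots,d\}$ and $n\in\Z^d$. Then \eqref{IJ} holds for
$w\in\Delta(4)\cap\C_+$ with
\[
\chi_q(w,n)=\sum_{m=0}^\infty c_{q,m}(n)w^m .
\]
For any $\omega\in\Delta(4)\cap\C_-$, and with $\omega_\epsilon=\omega+4q-4|\epsilon|$,
the coefficients are
\begin{align}
&c_{q,m}(n)=\sum_{l=0}^\infty a_{q,l}(n)\,\ell_{l+d/2-1-m}(\omega)\label{coeff}\\
&\ +\sum_{|\epsilon|\ne q}
\frac{\gamma_\epsilon(n)\,\omega_\epsilon^{d/2}}{\Gamma(\frac d2+1)\,\omega^{m+1}}
F_B^{(d+1)}\Bigl(\tfrac12-n,m+1;\ \tfrac12+n,1;\ \tfrac d2+1;\
\frac{\omega_\epsilon}4\sigma_\epsilon,\frac{\omega_\epsilon}\omega\Bigr).\notag
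\end{align}
\end{theorem}

One may take $\omega=-2\ii$, for example. The first sum in \eqref{coeff} converges
geometrically. The second is finite, and all the arguments of $F_B^{(d+1)}$ in it are
non-real, so that \eqref{series} applies.
Theorem~\ref{main} will be deduced from the last of the following global identities.

For $j=1,\dots,d$ let $\nu_j=2|n_j|-|n|-1$, and define the polynomial
\[
P_j(z,n)=\frac{(-1)^{n_j}}2\sum_{\alpha\in\Z_+^d,\ 2|\alpha|\le\nu_j}
\frac{(-1)^{\alpha_j}(|n_j|-\alpha_j-1)!}{\alpha!\prod_{i\ne j}(|n_i|+\alpha_i)!}\,
\frac{(z-2d)^{\nu_j-2|\alpha|}}{(\nu_j-2|\alpha|)!}.
\]

\begin{theorem}\label{closed}
Let $d\ge1$ and $n\in\Z^d$.
\begin{enumerate}
\item One has
\begin{equation}\label{relation}
\sum_{q=0}^d(-1)^qV_q(\cdot,n)=0\ \text{ on }\C_+,\qquad
\sum_{q=0}^dV_q(\cdot,n)=0\ \text{ on }\C_-.
\end{equation}
\item For each $j\in\{1,\dots,d\}$ and all $z\in\C_+$
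\begin{equation}\label{finite}
k(z,n)=\ii\pi\sum_{\epsilon\in\{0,1\}^d,\ \epsilon_j=0}(-1)^{|\epsilon|}V^\epsilon(z,n)+P_j(z,n).
\end{equation}
\item For each $\lambda_0\in\C_-$ and all $z\in\C_+$, with integration along segments,
\begin{equation}\label{cauchy}
k(z,n)=\sum_{q=0}^d\int_{4q}^{\lambda_0}\frac{V_q(\lambda,n)}{\lambda-z}\dd\lambda .
\end{equation}
\end{enumerate}
\end{theorem}

If $d\ge2$ and $j$ is chosen with $|n_j|$ minimal, then $P_j=0$. In this case
\eqref{finite} expresses the kernel by $2^{d-1}$ Lauricella functions without any
remainder. Averaging \eqref{finite} over $j$ gives
\begin{equation}\label{average}
k=\frac{\ii\pi}d\sum_{q=0}^d(-1)^q(d-q)V_q+P,\qquad P=\frac1d\sum_{j=1}^dP_j .
\end{equation}

\subsection{The other sheets}

From now on $n\in\Z^d$ is arbitrary but fixed, and we drop it from the notation.
Let $X=\C\setminus\{0,4,\dots,4d\}$. We regard $k$ and $U_r=2\pi\ii V_r$ as functions on
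$\C_+$. Let $M_q$ denote analytic continuation from $\C_+$ back to $\C_+$ along a
small counterclockwise circle around $4q$. These loops generate $\pi_1(X)$.
For $0\le r,q\le d$ define the even integers
\begin{equation}\label{N}
N_{rq}=\begin{cases}
2^{q-r}\binom qr&\text{if }r<q,\\[2pt]
1-(-1)^d&\text{if }r=q,\\[2pt]
(-1)^{d-1}2^{r-q}\binom{d-q}{r-q}&\text{if }r>q.
\end{cases}
\end{equation}

\begin{theorem}\label{sheets}
The functions $k,U_0,\dots,U_d$ continue analytically along every path in $X$, and:
\begin{enumerate}
\item $U_r-N_{rq}B_q$ extends analytically to $4q+\Delta(4)$, and
\begin{equation}\label{PL}
M_qk=k-U_q,\qquad M_qU_r=U_r-N_{rq}U_q .
\end{equation}
\item Up to a factor, $\sum(-1)^rU_r=0$ is the only linear relation among
$U_0,\dots,U_d$. In particular no $B_q$ vanishes identically.
\item The continuation of $k$ along a loop in $X$ is $k+\sum_rm_rU_r$, with
integers $m_r$ that are obtained from \eqref{PL} and do not depend on $n$.
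Its branching part at $4q$ is $(1+\sum_rm_rN_{rq})B_q$, an odd multiple of $B_q$.
Thus every threshold is a branch point on every sheet.
\item For $d\ge2$ the radius of convergence of $\chi_q$ is exactly $4$, except when
$d$ is odd and $q\in\{0,d\}$. In that case it is exactly $8$.
\end{enumerate}
\end{theorem}

Call a function \emph{expressible by equations of order $\kappa$} if it belongs to the
last member of a tower $\C(z)=\mathbb K_0\subset\dots\subset\mathbb K_m$ of differential
fields of meromorphic functions on a disc, where each $\mathbb K_{i+1}$ is either finite
algebraic over $\mathbb K_i$, or generated by the solutions of a homogeneous linear
differential equation of order at most $\kappa$ over $\mathbb K_i$.
For $\kappa=2$ this allows exponentials, indefinite integrals, and Gauss functions,
Bessel functions and complete elliptic integrals of arguments already constructed.

\begin{theorem}\label{galois}
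\begin{enumerate}
\item The span $\mathcal V$ of $U_0,\dots,U_d$, which contains $k-P$, is the solution
space of an irreducible Fuchsian equation of order $d$ over $\C(z)$.
Its differential Galois group is the Zariski closure of the monodromy group, and equals
$\mathrm O_d(\C)$ for odd $d$ and $\mathrm{Sp}_d(\C)$ for even $d$.
\item Let $d\ge4$. Then $k$ is not expressible by equations of order $3$.
If $d\ne5$, it is not expressible by equations of order $d-1$.
\end{enumerate}
\end{theorem}

The formulas of \cite{IJ2,J1} show that order $2$ suffices for $d\le3$.
Hence the condition $d\ge4$ is sharp.

\section{Proofs for the physical sheet}

\subsection{Laplace transforms}

For $t$ on the Riemann surface of the logarithm set
\[
u_j(t)=\e^{-2t}I_{n_j}(2t),\qquad
y_j(t)=\frac{\ii(-1)^{n_j}}\pi\e^{-2t}K_{n_j}(2t).
\]
We use the standard properties of $I_\nu$ and $K_\nu$ from
\cite[\S\S10.31, 10.32, 10.34, 10.40]{NIST}.
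The functions $u_j$ are entire, and the continuation formula for $K_\nu$ reads
\begin{equation}\label{rotate}
u_j(t)+y_j(t)=\frac\ii\pi\e^{-2t}K_{n_j}(2t\e^{\pi\ii}),\qquad
y_j(t\e^{-2\pi\ii})=y_j(t)-2u_j(t).
\end{equation}
Define
\[
g=\prod_{j=1}^du_j,\qquad
h_\pm^\epsilon=\prod_{\epsilon_j=0}(u_j\pm y_j)\prod_{\epsilon_j=1}y_j,\qquad
h_{\pm,q}=\sum_{|\epsilon|=q}h^\epsilon_\pm .
\]
Multiplying out $u_j=(u_j\pm y_j)\mp y_j$, we get
\begin{equation}\label{binomial}
g=\sum_{q=0}^d(-1)^qh_{+,q}=\sum_{q=0}^dh_{-,q}.
\end{equation}
Since $g(t)=(2\pi)^{-d}\int_{\mathbb T^d}\e^{\ii n\theta-t\Theta(\theta)}\dd\theta$,
we also have
\begin{equation}\label{propagator}
k(z)=\int_0^{\ii\infty}\e^{tz}g(t)\dd t,\qquad z\in\C_+ .
\end{equation}

\begin{proposition}\label{laplace}
Let $q=|\epsilon|$. The function $V^\epsilon(4q+w)$ grows at most polynomially as
$w\to\infty$ in any closed sector contained in $\C_\pm\cup\{0\}$, and
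\begin{equation}\label{LT}
h_\pm^\epsilon(t)=\int_{4q}^{4q\pm\ii\infty}\e^{-t\lambda}V^\epsilon(\lambda)\dd\lambda,
\qquad 0<\mp\arg t<\pi .
\end{equation}
\end{proposition}

\begin{proof}
The identity $F(\frac12-m,\frac12+m;\frac12;\sin^2\phi)=\cos(2m\phi)/\cos\phi$,
see \cite[\S15.4]{NIST}, gives
\[
F\bigl(\tfrac12-m,\tfrac12+m;\tfrac12;x\bigr)=\frac{T_{|m|}(1-2x)}{\sqrt{1-x}},
\qquad m\in\Z,
\]
with the Chebyshev polynomial $T_{|m|}$. Insert this in \eqref{dirichlet} with all
$c_j=1/2$. The growth bound follows, because $|1\pm s_jw/4|$ is bounded below in the
sectors considered. For non-real $w$ we also obtain
\begin{equation}\label{convolution}
V^\epsilon(4q+w)=w^{d-1}\int_\Sigma\prod_{j=1}^dv_j^{\epsilon_j}(4\epsilon_j+s_jw)\dd s,
\end{equation}
where
\[
v_j^0(\lambda)=\frac{T_{|n_j|}(1-\lambda/2)}{\pi\sqrt\lambda\sqrt{4-\lambda}},\qquad
v_j^1(\lambda)=\frac{\ii\,T_{|n_j|}(1-\lambda/2)}{\pi\sqrt\lambda\sqrt{\lambda-4}}.
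\]
Note that $v_j^0=\pm v_j^1$ on $\C_\pm$.

By analyticity it suffices to prove \eqref{LT} for $0<\mp\arg t<\pi/2$.
The substitutions $\lambda=2-2\cos\theta$ and $\lambda=2+2\cosh\theta$ show that
\[
\int_0^4\e^{-t\lambda}v_j^0(\lambda)\dd\lambda=u_j(t),\qquad
\int_4^\infty\e^{-t\lambda}v_j^1(\lambda)\dd\lambda=y_j(t).
\]
Rotating vertical rays onto the real axis, we deduce
\[
\int_0^{\pm\ii\infty}\e^{-t\lambda}v_j^0(\lambda)\dd\lambda=u_j(t)\pm y_j(t),\qquad
\int_4^{4\pm\ii\infty}\e^{-t\lambda}v_j^1(\lambda)\dd\lambda=y_j(t).
\]
Multiply $d$ of these absolutely convergent integrals, chosen according to $\epsilon$,
and substitute $\lambda_j=4\epsilon_j+s_jw$. By \eqref{convolution} the result is \eqref{LT}.
\end{proof}

Let $\mathcal C$ be the contour that comes from infinity to the unit circle along
$\arg t=-3\pi/2$, follows the circle counterclockwise, and returns to infinity along
$\arg t=\pi/2$.

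\begin{proposition}\label{inverse}
For all $z\in\C_+$
\begin{equation}\label{hankel}
V^\epsilon(z)=\frac1{2\pi\ii}\int_{\mathcal C}\e^{tz}h_+^\epsilon(t)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{bound}
|u_j(t)+y_j(t)|+|\e^{4t}y_j(t)|\le C|t|^{-1/2},\qquad
|t|\ge1,\quad -\tfrac{3\pi}2\le\arg t\le\tfrac\pi2 .
\end{equation}
Recall that for $|x|\ge1$ we have $I_{n_j}(x)=O(|x|^{-1/2}\e^{|\operatorname{Re}x|})$,
and, if $|\arg x|\le\pi/2$, also $K_{n_j}(x)=O(|x|^{-1/2}\e^{-\operatorname{Re}x})$.
For $|\arg t|\le\pi/2$ this bounds $u_j$ and $\e^{4t}y_j$ by $C|t|^{-1/2}$,
and $|\e^{-4t}|\le1$ there. On the rest of the sector it bounds $\e^{4t}u_j$ and, by
\eqref{rotate}, $u_j+y_j$, and $|\e^{4t}|\le1$ there. This proves \eqref{bound}.
Consequently $\e^{4qt}h_+^\epsilon(t)=O(|t|^{-d/2})$ in the sector, where $q=|\epsilon|$.

Both sides of \eqref{hankel} are thus analytic in $\C_+$, and we may assume
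$z=4q+\ii\xi$, $\xi>0$. The function $\e^{-\xi}V^\epsilon(4q+\ii\xi)$ is smooth and
integrable on $(0,\infty)$, so Fourier inversion of \eqref{LT} gives
\[
V^\epsilon(z)=\lim_{R\to\infty}\frac1{2\pi\ii}\int_{-R-\ii}^{R-\ii}
\e^{\ii t\xi}\,\e^{4qt}h_+^\epsilon(t)\dd t,\qquad -\pi<\arg t<0 .
\]
By Jordan's lemma the two halves of the line can be turned upwards onto $\mathcal C$.
\end{proof}

\subsection{Global formulas}

\begin{proof}[Proof of Theorem~\ref{closed}]
\textit{1.}\quad
By \eqref{hankel} and \eqref{binomial}, the sum $\sum(-1)^qV_q(z)$ equals
$(2\pi\ii)^{-1}\int_{\mathcal C}\e^{tz}g(t)\dd t$ for $z\in\C_+$.
This is zero, since $g$ is entire. The relation on $\C_-$ follows from
$\overline{V_q(\bar z)}=(-1)^qV_q(z)$.

\smallskip\noindent\textit{2.}\quad
As in \eqref{binomial},
\[
\sum_{\epsilon_j=0}(-1)^{|\epsilon|}h_+^\epsilon=(u_j+y_j)\prod_{i\ne j}u_i .
\]
With $m=|n_j|$, the series of $K_m$ at the origin shows that, up to an entire function,
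$u_j+y_j$ equals
\[
\frac{\log t}{\ii\pi}\,u_j(t)+\frac{\ii(-1)^m}{2\pi}\e^{-2t}
\sum_{l=0}^{m-1}\frac{(-1)^l(m-l-1)!}{l!}t^{2l-m}.
\]
We insert this in \eqref{hankel}. The entire function contributes nothing. In the
logarithmic term we shrink the circle to a point. As $\log t$ is larger by $2\pi\ii$ on
the outgoing ray, \eqref{propagator} shows that the contribution is $k(z)/(\ii\pi)$.
The remaining term is meromorphic and contributes a residue. Therefore
\begin{align*}
&k(z)-\ii\pi\sum_{\epsilon_j=0}(-1)^{|\epsilon|}V^\epsilon(z)\\
&\qquad=\frac{(-1)^m}2\operatorname*{Res}_{t=0}\biggl[\e^{t(z-2d)}
\sum_{l=0}^{m-1}\frac{(-1)^l(m-l-1)!}{l!}t^{2l-m}\prod_{i\ne j}I_{n_i}(2t)\biggr].
\end{align*}
Substituting $I_{n_i}(2t)=\sum_{\alpha_i\ge0}t^{2\alpha_i+|n_i|}/(\alpha_i!(|n_i|+\alpha_i)!)$
and writing $\alpha_j$ for $l$, we see that the right-hand side is $P_j(z)$.

\smallskip\noindent\textit{3.}\quad
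Let $\arg t=\pi/2$. By the growth bound in Proposition~\ref{laplace}, the ray in the
integral for $h_{-,q}(t)$ may be replaced by the segment from $4q$ to $\lambda_0$ followed
by the ray from $\lambda_0$ to $\lambda_0-\ii\infty$. When we sum over $q$, the integrals
over this common ray cancel by \eqref{relation}. Hence \eqref{binomial} gives
\[
g(t)=\sum_{q=0}^d\int_{4q}^{\lambda_0}\e^{-t\lambda}V_q(\lambda)\dd\lambda .
\]
Insert this in \eqref{propagator}. Since $|\e^{t(z-\lambda)}|\le\e^{-|t|\operatorname{Im}z}$,
we may integrate in $t$ first, and \eqref{cauchy} follows.
\end{proof}

\subsection{Expansions at thresholds}

\begin{lemma}\label{local}
Let $\omega\in\Delta(4)\cap\C_-$ and $w\in\Delta(|\omega|)\cap\C_+$. Then
\[
\int_0^\omega\frac{V_q(4q+\mu)}{\mu-w}\dd\mu
=B_q(4q+w)+\sum_{m=0}^\infty w^m\sum_{l=0}^\infty a_{q,l}\,\ell_{l+d/2-1-m}(\omega),
\]
and the double series converges absolutely.
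\end{lemma}

\begin{proof}
For $\nu\in d/2+\Z$ with $\nu>-1$ we claim that
\begin{equation}\label{monomial}
A_\nu:=\int_0^\omega\frac{\mu^\nu}{\mu-w}\dd\mu
=\varphi(w)w^\nu+\sum_{m=0}^\infty\ell_{\nu-m}(\omega)w^m .
\end{equation}
Both sides satisfy the recursion $A_{\nu+1}=wA_\nu+\ell_{\nu+1}(\omega)$, so only
$\nu=0$ and $\nu=-1/2$ have to be checked. Since $\mu-w\in\C_-$ on the path,
\[
A_0=\log(\omega-w)-\log(-w)=-\log w+\log(-\omega)+\log(1-w/\omega),
\]
which is \eqref{monomial}. For $\nu=-1/2$ the integral over the whole ray through
$\omega$ equals the integral over $(0,\infty)$, namely $\ii\pi w^{-1/2}$.
On the part beyond $\omega$ we expand $(\mu-w)^{-1}=\sum w^m\mu^{-m-1}$ and obtain
$-\sum\ell_{-1/2-m}(\omega)w^m$. This proves the claim.

Now multiply \eqref{monomial} for $\nu=l+d/2-1$ by $a_{q,l}$ and sum over $l$.
Absolute convergence follows from $\sum|a_{q,l}||\omega|^l<\infty$ and the bound
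$|\ell_\nu(\omega)|\le C_\omega|\omega|^\nu$ for $\nu\in\frac12\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\lambda_0=4q+\omega$ and $z=4q+w$ in \eqref{cauchy}.
The term with index $q$ is given by Lemma~\ref{local}. The rest is the sum over
$|\epsilon|\ne q$ of
\[
\int_{4|\epsilon|}^{4q+\omega}\frac{V^\epsilon(\lambda)}{\lambda-4q-w}\dd\lambda .
\]
For $w\in\C_+$ the path can be deformed within $\C_-$ so as to avoid the open disc
$4q+\Delta(|\omega|)$. Hence this integral extends analytically to $w\in\Delta(|\omega|)$.
Its Taylor coefficients may be computed on the original segment, which does not meet $4q$.
With $\lambda=4|\epsilon|+(1-s)\omega_\epsilon$ we have
$\lambda-4q=\omega-s\omega_\epsilon$, so the $m$-th coefficient is
\[
\frac{\gamma_\epsilon\,\omega_\epsilon^{d/2}}{\omega^{m+1}}
\int_0^1\frac{(1-s)^{d/2-1}}{\Gamma(d/2)}\,
\frac{F_B^{(d)}\bigl(\frac12-n;\frac12+n;\frac d2;(1-s)x\bigr)}{(1-sx')^{m+1}}\dd s,
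\]
where $x=\omega_\epsilon\sigma_\epsilon/4$ and $x'=\omega_\epsilon/\omega$.
The last integral equals
\[
\frac1{\Gamma(d/2+1)}
F_B^{(d+1)}\bigl(\tfrac12-n,m+1;\ \tfrac12+n,1;\ \tfrac d2+1;\ x,x'\bigr).
\]
Indeed, for small $(x,x')$ this follows termwise from the beta integral, and both
expressions are analytic in $(\C\setminus[1,\infty))^{d+1}$.

We have proved the theorem for $|w|<|\omega|$. Since $k-B_q$ does not depend on
$\omega$, neither do the coefficients \eqref{coeff}, and we may let $|\omega|\to4$.
\end{proof}

\section{Proofs for the other sheets}

\subsection{Analytic continuation}

Let $L_s=4s-\ii[0,\infty)$, oriented downwards, and set
\[
\Phi_s(z)=\int_{L_s}\frac{\e^{\ii(z-\lambda)}V_s(\lambda)}{\lambda-z}\dd\lambda,
\qquad z\in\C\setminus L_s .
\]
The integral converges by Proposition~\ref{laplace}.

\begin{proposition}\label{decomposition}
On $\C_+$ we have, modulo entire functions,
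\begin{equation}\label{modentire}
k\equiv\sum_{s=0}^d\Phi_s,\qquad U_r\equiv\sum_{s=0}^dN_{rs}\Phi_s .
\end{equation}
Moreover, $\Phi_s-\delta_{sq}B_q$ extends analytically from $\C_+$ to $4q+\Delta(4)$.
\end{proposition}

\begin{proof}
By \eqref{LT} and Fubini's theorem,
$\Phi_s(z)=\int_\ii^{\ii\infty}\e^{tz}h_{-,s}(t)\dd t$ for $z\in\C_+$, where $\arg t=\pi/2$.
The formula for $k$ now follows from \eqref{propagator} and \eqref{binomial}.
By \eqref{hankel},
\[
U_r(z)\equiv\int_\ii^{\ii\infty}\e^{tz}\bigl[h_{+,r}(t)-h_{+,r}(t\e^{-2\pi\ii})\bigr]\dd t .
\]
Put $x_j=u_j-y_j$, so that $u_j+y_j=x_j+2y_j$. By \eqref{rotate} the rotation
$t\mapsto t\e^{-2\pi\ii}$ takes $u_j+y_j$ to $-x_j$, and $y_j$ to $-(2x_j+y_j)$.
Multiplying out, with $\eta$ ranging over $\{0,1\}^d$, we find
\[
h_+^\epsilon(t)=\sum_{\eta\ge\epsilon}2^{|\eta|-|\epsilon|}h_-^\eta(t),\qquad
h_+^\epsilon(t\e^{-2\pi\ii})=(-1)^d\sum_{\eta\le\epsilon}2^{|\epsilon|-|\eta|}h_-^\eta(t).
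\]
Let $|\eta|=s$. Among the $\epsilon$ with $|\epsilon|=r$ there are $\binom sr$ below
$\eta$ if $r\le s$, and $\binom{d-s}{r-s}$ above $\eta$ if $r\ge s$. Hence
\begin{equation}\label{stokes}
h_{+,r}(t)-h_{+,r}(t\e^{-2\pi\ii})=\sum_{s=0}^dN_{rs}h_{-,s}(t),
\end{equation}
and \eqref{modentire} is proved.

If $s\ne q$, then $L_s$ does not meet $4q+\Delta(4)$. If $s=q$, let $0<\rho<4$.
Since $(\e^{\ii(z-\lambda)}-1)/(\lambda-z)$ is entire, $\Phi_q$ differs from
$\int_{4q}^{4q-\ii\rho}V_q(\lambda)(\lambda-z)^{-1}\dd\lambda$ by a function analytic in
$4q+\Delta(\rho)$. Apply Lemma~\ref{local} with $\omega=-\ii\rho$, and let $\rho\to4$.
\end{proof}

Let $f_0,\dots,f_d$ be the standard basis of $\C^{d+1}$. Define a bilinear form and linear maps by
\[
\langle f_r,f_q\rangle=\binom dqN_{rq},\qquad
S_q\xi=\xi-\binom dq^{-1}\langle\xi,f_q\rangle f_q .
\]
Thus $S_qf_r=f_r-N_{rq}f_q$.

\begin{lemma}\label{form}
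The form is symmetric for odd $d$ and alternating for even $d$.
Its radical is spanned by $\sum(-1)^rf_r$. The maps $S_q$ induce isometries of the
$d$-dimensional quotient $Q$ by the radical, and they act irreducibly on $Q$.
\end{lemma}

\begin{proof}
For $r<q$ we have
\[
\langle f_r,f_q\rangle=\frac{2^{q-r}d!}{r!(q-r)!(d-q)!}=(-1)^{d-1}\langle f_q,f_r\rangle .
\]
Together with the value of $N_{qq}$ this gives the symmetry. It also shows that $S_q$
is an orthogonal reflection for odd $d$, and a symplectic transvection for even $d$.

We derived \eqref{stokes} as a polynomial identity in $u_j$ and $y_j$, with the rotation
acting by $y_j\mapsto y_j-2u_j$. Setting all $u_j=1$ and all $y_j=y$, we obtain
\[
p_r(y)-p_r(y-2)=\sum_{s=0}^d\langle f_r,f_s\rangle(1-y)^{d-s}y^s,\qquad
p_r(y)=\binom dr(1+y)^{d-r}y^r .
\]
Both the $p_r$ and the $(1-y)^{d-s}y^s$ are bases of the polynomials of degree at most $d$.
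Hence $\sum\beta_rf_r$ lies in the radical if and only if $\sum\beta_rp_r$ is periodic,
that is, constant. Since $\sum(-1)^rp_r=1$, the radical is as stated.

An invariant subspace $W\ne0$ of $Q$ contains some $\xi$ with
$\langle\xi,f_q\rangle\ne0$ for some $q$. Applying $S_q$ we get $f_q\in W$.
Since $N_{qr}\ne0$ for $r\ne q$, applying $S_r$ gives $f_r\in W$. Thus $W=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheets}]
Let $D=\C\setminus\bigcup_sL_s$, and let $\mathcal W$ be the space of functions on $D$
spanned by $\Phi_0,\dots,\Phi_d$ and the entire functions. By \eqref{modentire}, $k$ and
all $U_r$ extend to elements of $\mathcal W$. By deforming $L_s$ we can continue $\Phi_s$
across $L_s\setminus\{4s\}$ from either side, and the continuation differs from $\Phi_s$
by $\pm2\pi\ii V_s$. On each side of $L_s$ the function $2\pi\ii V_s$ agrees up to sign with
the extension of $U_s$ to $D$: this is clear near $4s$ from \eqref{V}, and it persists along
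$L_s$ by analyticity. So continuation across any cut maps $\mathcal W$ into itself.
Therefore all elements of $\mathcal W$ continue along every path in $X$.

\smallskip\noindent\textit{1.}\quad
By Proposition~\ref{decomposition}, $k-B_q$ and $U_r-N_{rq}B_q$ are analytic in
$4q+\Delta(4)$. For both parities of $d$ we have $M_qB_q=B_q-U_q$, and \eqref{PL} follows.

\smallskip\noindent\textit{2.}\quad
By \eqref{relation} and \eqref{PL}, the assignment $f_r\mapsto U_r$ defines a surjection
$Q\to\mathcal V$ that intertwines $S_q$ and $M_q$. It is non-zero because $a_{0,0}\ne0$.
Its kernel is invariant, so by Lemma~\ref{form} it is an isomorphism.

\smallskip\noindent\textit{3.}\quad
For odd $d$ we have $M_q^{-1}=M_q$ on $k$ and the $U_r$. For even $d$ the inverse is
obtained by reversing the two minus signs in \eqref{PL}. Thus $M_q^{\pm1}$ preserves
$k+\sum_r\Z U_r$. The assertion follows from parts 1 and 2, since all $N_{rq}$ are even.

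\smallskip\noindent\textit{4.}\quad
Let $d$ be even and $s=q\pm1\in\{0,\dots,d\}$. Under $M_s$ the function
$k-B_q=k+(2\pi\ii)^{-1}U_q\log(z-4q)$ changes by
\[
-\Bigl(1+\frac{N_{qs}}{2\pi\ii}\log(z-4q)\Bigr)U_s ,
\]
which is not identically zero. So $k-B_q$ is singular at $4s$, and the radius is $4$.

Let $d\ge3$ be odd. Then
\[
k-B_q=k-\tfrac12U_q\equiv\sum_{s=0}^d\bigl(1-\tfrac12N_{qs}\bigr)\Phi_s .
\]
By part 2 each $\Phi_s$ is singular at $4s$, which is the point of $L_s$ nearest to $4q$.
The radius is therefore the least value of $4|s-q|$ with $N_{qs}\ne2$.
We have $N_{qq}=2$, and $N_{q,q+1}=2(q+1)\ne2$ for $0<q<d$. At the end points
$N_{01}=N_{d,d-1}=2$ and $N_{02}=N_{d,d-2}=4$. This gives the stated radii.
\end{proof}

\subsection{The Galois group}\label{sec:galois}

\begin{proof}[Proof of Theorem~\ref{galois}]
\textit{1.}\quad
By Theorem~\ref{sheets} the space $\mathcal V$ has dimension $d$ and is invariant under
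monodromy, and its elements have moderate growth at the thresholds.
It contains $k-P$ by \eqref{average}.
For large $z$ on the positive imaginary axis, rescaling \eqref{hankel} gives
\[
V^\epsilon(z)=\frac1{2\pi z}\int_{\mathcal C}\e^{\ii\tau}h_+^\epsilon(\ii\tau/z)\dd\tau .
\]
On any sector of finite opening we have $|h_+^\epsilon(t)|\le C(1+|t|^{-A})\e^{4d|t|}$
for some $A>0$. The integral therefore continues $V^\epsilon$ to $|z|>8d$, with a
polynomial bound in each such sector. So the growth is moderate at infinity too.
The coefficients of the monic equation of order $d$ with solution space $\mathcal V$ are
quotients of Wronskian-type determinants. These determinants have moderate growth, and
$M_q$ multiplies each of them by $\det S_q=\pm1$. Hence the coefficients are rational and
the equation is Fuchsian. It is irreducible by Lemma~\ref{form}.
By Schlesinger's theorem \cite[Chapter~5]{PS}, the Galois group $G$ of a Fuchsian
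equation is the Zariski closure of its monodromy group.

Identify $\mathcal V$ with $Q$. Then $G$ is the closure of the group generated by the
$S_q$, and it lies in the isometry group of $Q$. Since the $f_q$ span $Q$, the Lie algebra
of the isometry group is spanned by the maps
\[
Y_{rq}\xi=\langle\xi,f_r\rangle f_q+(-1)^d\langle\xi,f_q\rangle f_r .
\]
We show that they all belong to $\mathfrak g=\operatorname{Lie}G$.

Let $d$ be even. Then $S_q$ is unipotent and $\log S_q$ is a non-zero multiple of
$Y_{qq}$, so $Y_{qq}\in\mathfrak g$. For $r\ne q$ we have
$[Y_{qq},Y_{rr}]=4\langle f_r,f_q\rangle Y_{rq}$ with $\langle f_r,f_q\rangle\ne0$.
Thus $G=\mathrm{Sp}_d(\C)$.

Let $d$ be odd, so that $Y_{qq}=0$. If $d=1$, then $G=\{\pm1\}$. If $d\ge3$ and $r<q$, then
\[
N_{rq}N_{qr}=4^{q-r}\binom qr\binom{d-r}{q-r}>4 .
\]
The Gram determinant of $f_r,f_q$ is $\binom dr\binom dq(4-N_{rq}N_{qr})$, so these
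vectors span a non-degenerate plane. The product $S_rS_q$ is the identity on its
orthogonal complement. On the plane it has determinant $1$ and trace $N_{rq}N_{qr}-2>2$,
and hence infinite order. Its powers are therefore Zariski dense in the special orthogonal
group of the plane, whose Lie algebra is $\C Y_{rq}$. Thus $G\supset\mathrm{SO}_d(\C)$.
Since $G$ contains a reflection, $G=\mathrm O_d(\C)$.

\smallskip\noindent\textit{2.}\quad
For $d\ge4$ the Lie algebra $\mathfrak g$ is simple. Its smallest non-trivial
representation has dimension $d$, except for $\mathfrak{so}_5\cong\mathfrak{sp}_4$, where
the dimension is $4$. Let $\kappa$ be less than this dimension, and suppose that
$k\in\mathbb K_m$ for a tower of order $\kappa$.
Let $G=G_0\supset G_1\supset\dots\supset G_m$ be the Galois groups of our equation over the
fields $\mathbb K_i$. We show by induction that $\operatorname{Lie}G_i=\mathfrak g$.

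If $\mathbb K_{i+1}/\mathbb K_i$ is finite, then $G_{i+1}$ has finite index in $G_i$.
Otherwise $\mathbb K_{i+1}/\mathbb K_i$ is a Picard--Vessiot extension with group
$H\subset\mathrm{GL}_\kappa(\C)$. By the Galois correspondence \cite[Chapter~1]{PS},
$G_{i+1}$ is then normal in $G_i$, and $G_i/G_{i+1}$ is the Galois group of
$\mathbb K_i\langle\mathcal V\rangle\cap\mathbb K_{i+1}$ over $\mathbb K_i$, which is a
quotient of $H$. If the ideal $\operatorname{Lie}G_{i+1}$ of $\mathfrak g$ were zero,
$\mathfrak g$ would be a quotient of $\operatorname{Lie}H$. By Levi's theorem it would
embed in $\mathfrak{gl}_\kappa$, contrary to the choice of $\kappa$. This completes the induction.

It follows that $G_m$ fixes no non-zero vector of $\mathcal V$. But it fixes
$k-P\in\mathbb K_m$, and $k-P\ne0$ because $M_0k\ne k$. This is a contradiction.
\end{proof}

\end{document}
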